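\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\FQ}{\chi_{\mathrm F}}
\newcommand{\OQ}{\chi_{\mathrm O}}
\newcommand{\dn}{\mathrm d}
\newcommand{\du}{\overline{\mathrm d}}
\newcommand{\dl}{\underline{\mathrm d}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

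\begin{document}

\title{Density of quotient orders in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conder, Verret and Young showed that the orders of the finite quotients of a finitely generated group have natural density $0$, $1/2$ or $1$. We treat arbitrary groups. The logarithmic density always exists, and the natural density exists whenever there are only finitely many subgroups of index $2$. We determine exactly which pairs of lower and upper densities occur. We also prove a sharp form of the trichotomy that holds at a single scale, uniformly over all groups.
\end{abstract}

\maketitle

\section{Introduction}

For a group $G$, write $\FQ(G)$ for the set of positive integers that occur as the order of a quotient of $G$, and $\OQ(G)$ for the set of its odd members. These sets can rarely be written down, but their size reflects the structure of $G$. For finitely generated $G$, Larsen~\cite{Larsen} showed that the convergence of $\sum_{n\in\FQ(G)}n^{-s}$ is governed by the infinite linear quotients of $G$. Young~\cite{Young}, building on work of Bertram~\cite{Bertram} and Tucker, proved that a triangle group has $O(x/(\log x)^k)$ quotient orders up to $x$, for some $k>0$.

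The closest earlier result is due to Conder, Verret and Young~\cite[Theorem~A]{CVY}. If $G$ is finitely generated, then $\FQ(G)$ has natural density $1$ when $G$ has an infinite cyclic quotient, $1/2$ when it has an infinite dihedral quotient but no infinite cyclic one, and $0$ otherwise. They also give sufficient conditions for density $0$ when the cyclic quotients of $G$ have bounded order~\cite[Theorems~3.1 and~3.2]{CVY}.

Here we make no assumption on $G$. The role of the two infinite quotients is taken over by the sets
\begin{align*}
\cC(G)&=\{p\text{ an odd prime}: G\text{ has a quotient }\C_p\},\\
\cP(G)&=\{p\text{ an odd prime}: G\text{ has a quotient }\C_p\text{ or }\D_{2p}\},
\end{align*}
where $\C_n$ and $\D_{2n}$ are cyclic and dihedral of orders $n$ and $2n$. We write $\dn$, $\dl$ and $\du$ for natural, lower and upper density. The \emph{logarithmic density} of $Y\subseteq\NN$ is the limit of $(\log x)^{-1}\sum_{n\in Y,\,n\le x}1/n$, if this exists. We call a set $\cQ$ of primes \emph{large} if $\sum_{p\in\cQ,\,p\le x}1/p\ge c\log\log x$ for some $c>0$ and all sufficiently large $x$.

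\begin{main}\label{A}
The following hold for every group $G$.
\begin{enumerate}
\item $\OQ(G)$ has a natural density, and $\FQ(G)$ has a logarithmic density, which is equal to $\du(\FQ(G))$.
\item If $G$ has only finitely many subgroups of index $2$, or if $\dn(\OQ(G))>0$, then $\FQ(G)$ has a natural density.
\item If $\dn(\OQ(G))>0$, then $\cC(G)$ is large. If $\du(\FQ(G))>0$, then $\cP(G)$ is large.
\item If $\du(\FQ(G))=1$, then $\FQ(G)=\NN$. If $\du(\FQ(G))=1/2$ and $\dn(\OQ(G))=0$, then $\FQ(G)\supseteq2\NN$.
\end{enumerate}
\end{main}

For finitely generated $G$, the set $\cC(G)$ is finite unless $G$ has an infinite cyclic quotient, and $\cP(G)$ is finite unless $G$ has an infinite cyclic or dihedral quotient~\cite[Lemmas~2.9 and~2.10]{CVY}. So part (3) contains the theorem of Conder, Verret and Young. In general the natural density need not exist, and we can say exactly how it can fail.

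\begin{main}\label{B}
There is a group $G$ with $\dl(\FQ(G))=\alpha$ and $\du(\FQ(G))=\beta$ if and only if
$$0\le\alpha=\beta\le1\qquad\text{or}\qquad \beta/2<\alpha<\beta<1/2.$$
\end{main}

Our last theorem is quantitative, and its error terms do not depend on the group. Write $\#_xY=|Y\cap[1,x]|$. In Definition~\ref{def:Phi} we give two explicit continuous non-increasing functions $\Phi_0$ and $\Phi_1$ on $[1,\infty)$. Both are equal to $1/2$ at $1$ and tend to $0$ at infinity.

\begin{main}\label{C}\mbox{}
\begin{enumerate}
\item Fix $1\le u\le v$. As $x\to\infty$, the maximum of $\#_x\FQ(G)$ over all groups with $\#_x\cP(G)\le x^{1/u}$ and $\#_x\cC(G)\le x^{1/v}$ is
$$(\Phi_0(u)+\Phi_1(v)+o(1))\,x.$$
\item Let $y\ge3$ and $x=y^u$, and let $\lambda$ be the product of $(q-2)/(q-1)$ over the odd primes $q\le\min(y,\log u)$. As $u\to\infty$, uniformly in $y$,
\begin{align*}
\max\{\#_x\FQ(G):\#_x\cP(G)<\pi(y)\}&=x\,u^{-(1/2+o(1))\lambda},\\
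\max\{\#_x\OQ(G):\#_x\cC(G)<\pi(y)\}&=x\,u^{-(1+o(1))\lambda}.
\end{align*}
\end{enumerate}
The same estimates hold if $G$ ranges only over finite $2$-generator metabelian groups.
\end{main}

The densities $1$, $1/2$ and $0$ of~\cite{CVY} are the values of $\Phi_0(u)+\Phi_1(v)$ at the corners $(1,1)$, $(1,\infty)$ and $(\infty,\infty)$. For a concrete instance, $\Phi_0(1)+\Phi_1(2)=0.7407\ldots$. So if $x$ exceeds an absolute constant, any group with at least $0.741x$ quotient orders up to $x$ maps onto $\C_p$ for more than $\sqrt x$ primes $p\le x$. This is false for $0.740$.

Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:density}, and Theorem~\ref{C} in Section~\ref{sec:scale}. The classification of finite simple groups is not used.

\section{Preliminaries}

\subsection{Number Theory}
The letters $p$ and $q$ denote primes. Implied constants are absolute unless indicated. We use Mertens' theorems, the prime number theorem for a fixed modulus, and the following three results (see~\cite[Theorem~2.2]{HR} and~\cite[Theorems~6.6 and~17.1]{IK}).
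\begin{itemize}
\item \emph{The sieve bound.} If $\cQ$ is a set of primes at most $t$, then the number of $n\le t$ with no prime factor in $\cQ$ is $O(t\exp(-\sum_{p\in\cQ}1/p))$.
\item \emph{Brun--Titchmarsh.} $\pi(t;q,1)\ll t/(q\log t)$ for $q\le\sqrt t$.
\item \emph{Bombieri--Vinogradov.} $\sum_{j\le t^{1/3}}|\pi(t;j,1)-\operatorname{li}(t)/\varphi(j)|\ll t/(\log t)^2$.
\end{itemize}

An integer is \emph{$y$-smooth} if it has no prime factor greater than $y$. Let $n_{\le y}$ be the largest $y$-smooth divisor of $n$, and let $V_y=\prod_{p\le y}(1-1/p)\asymp1/\log y$.

We use the usual model of a random integer. This is the formal product $\omega=\prod_pp^{e_p}$, where the $e_p$ are independent and $\Pr(e_p\ge j)=p^{-j}$. Thus $\Pr(n\mid\omega)=1/n$. For $y$-smooth $b$, both $\Pr(\omega_{\le y}=b)$ and the density of $\{n:n_{\le y}=b\}$ are equal to $V_y/b$. These numbers sum to $1$, so
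\begin{equation}\label{eq:model}
\dn(\{n:n_{\le y}\in Y\})=\Pr(\omega_{\le y}\in Y)\qquad\text{for every }Y\subseteq\NN.
\end{equation}
Also, for $y\ge9$ and $\theta=1/\log y$,
\begin{equation}\label{eq:rankin}
\EE\big[(\omega_{\le y})^\theta\big]=V_y\sum_{b\ y\text{-smooth}}b^{\theta-1}=\prod_{p\le y}\Big(1+O\Big(\frac{\theta\log p}{p}\Big)\Big)\ll1.
\end{equation}

The papers~\cite{Bertram,CVY,Young} apply Sylow's theorem at one suitable prime factor of a typical integer. We shall apply it at all the big prime factors in turn.

\begin{definition}
Let $n$ be a positive integer or a value of $\omega$, and let $T\ge2$.
\begin{enumerate}
\item We call $n$ \emph{$T$-regular} if, for every prime $p>T$ dividing $n$, we have $p^2\nmid n$ and no divisor $k>1$ of $n_{\le p}$ satisfies $k\equiv1\pmod p$.
\item A prime factor $p$ of $n$ is \emph{rigid} if $\gcd(p-1,n)\le2$.
\end{enumerate}
\end{definition}

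Regularity passes to divisors of $n$, and rigidity of $p$ passes to those divisible by $p$.

\begin{lemma}\label{lem:regular}
The number of $n\le x$ that are not $T$-regular is $O(xT^{-1/2})$. The probability that $\omega$ is not $T$-regular is $O(T^{-1/2})$.
\end{lemma}
\begin{proof}
We may assume that $T\ge9$. If $n$ is not $T$-regular, then for some $p>T$ it is divisible by $p^2$ or by $pk$, where $k>1$ is $p$-smooth and $k\equiv1\pmod p$. For given $p$, those $k$ with $\log k\le(\log p)^3$ have reciprocal sum $O((\log p)^3/p)$. By~\eqref{eq:rankin}, the others have reciprocal sum $O(e^{-(\log p)^2}\log p)$. Both claims follow, as $\sum_{p>T}(\log p)^3/p^2\ll T^{-1/2}$.
\end{proof}

\begin{definition}\label{def:Phi}
Let
$$\kappa(n)=c\prod_{q\mid n,\ q>2}\frac{q-2}{q-1},$$
where $c=1/2$ if $4\mid n$ and $c=1$ otherwise. For $u\ge1$, let $I_0(u)=1$ and
$$I_j(u)=\frac1{j!}\int_{\substack{t_1,\dots,t_j\ge1\\t_1+\dots+t_j\le u}}\frac{dt_1\cdots dt_j}{t_1\cdots t_j},\qquad\sigma(s,u)=\sum_{0\le j\le u}(-s)^jI_j(u).$$
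Finally, let
$$\Phi_0(u)=\EE\big[\sigma(\kappa(\omega),u)\mathbf 1_{\omega\text{ even}}\big],\qquad\Phi_1(u)=\EE\big[\sigma(\kappa(\omega),u)\mathbf 1_{\omega\text{ odd}}\big].$$
\end{definition}

For an integer $n$, the primes $p$ with $\gcd(p-1,n)\le2$ have relative density $\kappa(n)$. Since $\EE\sum_{q\mid\omega}1/q$ is finite, $\kappa(\omega)>0$ almost surely. The function $\sigma(1,u)$ is Dickman's function. For $1\le u\le2$, the definition gives $\Phi_0(u)=\frac12-\frac34A\log u$ and $\Phi_1(u)=\frac12-A\log u$, where $A=\prod_q(1-\frac1{q(q-1)})=0.37395\ldots$ is Artin's constant.

\begin{lemma}\label{lem:dist}
Fix $u\ge1$ and $0<s\le1$, and let $R(n)$ be the number of rigid prime factors of $n$ greater than $x^{1/u}$. Then, with $0^0=1$,
$$\lim_{x\to\infty}\frac1x\sum_{n\le x,\ n\text{ even}}(1-s)^{R(n)}=\EE\big[\sigma(s\kappa(\omega),u)\mathbf 1_{\omega\text{ even}}\big],$$
and the same holds with ``odd'' in place of ``even''. Moreover, $\sigma(s,u)$ lies in $[0,1]$, is non-increasing in $u$, and tends to $0$ as $u\to\infty$.
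\end{lemma}
\begin{proof}
For all $z\ge2$ we have
\begin{equation}\label{eq:tail}
\sum_{q>z}\ \sum_{\substack{x^{1/u}<p\le x\\p\equiv1\ (\mathrm{mod}\ q)}}\frac1{pq}\ll_u\frac1z+\frac{\log x}{x^{1/(2u)}}.
\end{equation}
Indeed, the inner sum is $O_u(q^{-2})$ for $q\le x^{1/(2u)}$ by Brun--Titchmarsh, and it is always $O(q^{-2}\log x)$.

Fix $z$ and put $W=4\prod_{2<q\le z}q$. Let $R_z(n)$ count the prime factors $p>x^{1/u}$ of $n$ with $\gcd(p-1,n,W)\le2$. If $R_z(n)\ne R(n)$, then $pq\mid n$ for one of the pairs in~\eqref{eq:tail}. This happens for $O_u(x/z)+o(x)$ integers $n\le x$.

For $w\mid W$ and $j\le u$, we have
$$\sum_{\substack{n\le x\\\gcd(n,W)=w}}\binom{R_z(n)}j=\sum_{p_1<\dots<p_j}\Big(\Pr(\gcd(\omega,W)=w)\frac x{p_1\cdots p_j}+O(W)\Big),$$
where $p_i>x^{1/u}$, $\gcd(p_i-1,w)\le2$ and $p_1\cdots p_j\le x$. There are $o(x)$ terms, by the sieve bound. By Mertens' theorem for progressions, the sum of $1/(p_1\cdots p_j)$ tends to $\kappa(w)^jI_j(u)$. Multiply by $(-s)^j$, sum over $j$ and over the $w$ of the required parity, and let $z\to\infty$. This gives the limit formula.

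The same calculation without congruence conditions shows that $\sigma(s,u)$ is the limiting mean of $(1-s)^{\nu(n)}$, where $\nu(n)$ counts all prime factors of $n$ greater than $x^{1/u}$. This gives the range and the monotonicity. Given $h\in\NN$, split the primes in $(x^{1/u},x]$ into $h$ intervals, each with reciprocal sum $(\log u)/h+o(1)$. By the sieve bound, $\nu(n)\ge h$ with $O(hxu^{-1/h})$ exceptions. Hence $\sigma(s,u)\to0$.
\end{proof}

By dominated convergence, $\Phi_0$ and $\Phi_1$ have the properties stated in the introduction.

\begin{corollary}\label{cor:rigid}
Let $h\in\NN$ and $\eps>0$. If $\eta>0$ is small enough, then for all sufficiently large $x$:
\begin{enumerate}
\item at most $\eps x$ integers $n\le x$ have fewer than $h$ rigid prime factors greater than $x^\eta$;
\item with probability at least $1-\eps$, there is a rigid prime factor of $\omega$ in $(x^\eta,x^{1/2}]$.
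\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:dist} with $s=1/2$, the proportion in (1) is at most $2^h\,\EE[\sigma(\kappa(\omega)/2,1/\eta)]+o(1)$. The expectation tends to $0$ with $\eta$.

For (2), take $W$ as above and condition on $\gcd(\omega,W)=w$. The probability that no $p\in(x^\eta,x^{1/2}]$ with $\gcd(p-1,w)\le2$ divides $\omega$ tends to $(2\eta)^{\kappa(w)}$. Using~\eqref{eq:tail} and letting $z\to\infty$, we see that the probability of failure is at most $\EE[(2\eta)^{\kappa(\omega)}]+o(1)$. Again the expectation tends to $0$ with $\eta$.
\end{proof}

\begin{lemma}\label{lem:BV}
Let $k$ be an odd square-free integer, or four times such an integer. If $\max(3,k^3)\le s\le t$, then
$$\sum_{\substack{s<p\le t\\\gcd(p-1,k)\le2}}\frac1p=\kappa(k)\log\frac{\log t}{\log s}+O(1).$$
\end{lemma}
\begin{proof}
Use inclusion--exclusion over the divisors $j$ of $k$ with $\gcd(j,k/j)=1$. By Bombieri--Vinogradov, for every $t'\ge s$ the number of $p\le t'$ with $\gcd(p-1,k)\le2$ is $\kappa(k)\operatorname{li}(t')+O(t'/(\log t')^2)$. Partial summation finishes the proof.
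\end{proof}

\subsection{Group Theory}

\begin{definition}
A subgroup $K$ of index at most $2$ in $G$ \emph{supports} an odd prime $p$ if $G$ has a normal subgroup $N\le K$ with $|K:N|=p$.
\end{definition}

Thus $p\in\cC(G)$ if and only if $G$ itself supports $p$, and $p\in\cP(G)$ if and only if some $K$ does. Part (2) of the next lemma follows~\cite[Lemma~2.7]{CVY}.

\begin{lemma}\label{lem:peel}
Let $M$ be a normal subgroup of $G$ whose index $n$ is finite and $T$-regular.
\begin{enumerate}
\item $G/M$ has a quotient of order $n_{\le y}$ for every $y\ge T$.
\item If $p>T$ divides $n$, then $G/M$ has a quotient $\C_p\rtimes H$, where $H$ acts faithfully and is cyclic of order dividing $\gcd(p-1,n)$.
\item If $p>T$ is a rigid prime factor of $n$, then $p$ is supported by a subgroup containing $M$. In particular $p\in\cP(G)$, and $p\in\cC(G)$ if $n$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
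If the largest prime factor $p$ of $n$ exceeds $T$, then by Sylow's theorem $G/M$ has a normal subgroup of order $p$. Factoring it out and repeating gives (1). In the same way, a quotient of order $n_{\le p}$ has a normal Sylow subgroup $P\cong\C_p$. This has a complement $B$, by Schur--Zassenhaus. The centraliser of $P$ in $B$ is normal in $PB$, and factoring it out gives (2). In (3) we have $|H|\le2$, and the preimage of $\C_p$ in $G$ supports $p$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $M$ be a normal subgroup of finite index $m$ in $G$. Suppose that $K$ supports distinct primes $p_1,\dots,p_j$, none of which divides $m$. Then $\FQ(G)$ contains $mp_1\cdots p_j$ if $M\le K$, and contains $2mp_1\cdots p_j$ otherwise.
\end{lemma}
\begin{proof}
Take $N_i\le K$ normal in $G$ with $|K:N_i|=p_i$. The subgroups $M\cap K,N_1,\dots,N_j$ have pairwise coprime indices in $K$. So their intersection has index $|G:M\cap K|\,p_1\cdots p_j$ in $G$.
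\end{proof}

\section{Main results on densities}\label{sec:density}

Fix a group $G$, and put
$$X=\FQ(G),\qquad X_T=\{n\in\NN:n_{\le T}\in X\}.$$
Let $E_y$ be the event that $\omega_{\le y}\in X$. Let $E$ be the event that $E_y$ holds for all sufficiently large $y$, and put $\delta=\Pr(E)$.

By Lemma~\ref{lem:regular}, almost surely $\omega$ is $T$-regular for some $T$. In that case the indicator of $E_y$ is non-increasing for $y\ge T$, by Lemma~\ref{lem:peel}(1). So it converges almost surely to the indicator of $E$. With~\eqref{eq:model}, this shows that as $T\to\infty$,
$$\dn(X_T)\to\delta\qquad\text{and}\qquad\rho(T):=\sup_{y\ge T}\Pr(E_T\triangle E_y)\to0.$$
The next proof adapts the argument of Davenport and Erd\H{o}s~\cite{DE} for sets of multiples.

\begin{theorem}\label{theo:log}
The set $X$ has logarithmic density $\delta$, and $\du(X)=\delta$.
\end{theorem}
\begin{proof}
Every $n\le x$ is $x$-smooth, so for $x\ge T$ we have
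\begin{equation}\label{eq:harm}
\sum_{n\le x,\ n\in X\triangle X_T}\frac1n\le V_x^{-1}\Pr(E_T\triangle E_x)\ll\rho(T)\log x.
\end{equation}
Letting $x$ and then $T$ tend to infinity gives the first claim, and hence $\du(X)\ge\delta$. Every $T$-regular member of $X$ lies in $X_T$, so $\du(X)\le\dn(X_T)+O(T^{-1/2})$. Thus $\du(X)\le\delta$.
\end{proof}

To pass to natural density, we remove one big prime from $n$ and then use Lemma~\ref{lem:glue} to put it back.

\begin{lemma}\label{lem:remove}
Let $0<\eta<1$ and $x^\eta>T$. The number of $n\le x$ in $X_T$ that have a prime factor $p>x^\eta$ with $n/p\notin X$ is $O(\rho(T)x/\eta)$.
\end{lemma}
\begin{proof}
The integer $m=n/p$ lies in $X_T\setminus X$ and satisfies $x/m>x^\eta$. Given $m$, there are at most $\pi(x/m)\ll x/(m\eta\log x)$ choices for $p$. Now apply~\eqref{eq:harm}.
\end{proof}

\begin{theorem}\label{theo:natural}\mbox{}
\begin{enumerate}
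\item $\OQ(G)$ has natural density $\Pr(E\text{ and }\omega\text{ is odd})$.
\item If $G$ has finitely many subgroups of index $2$, then $\dn(X)=\delta$.
\item If $G$ has infinitely many subgroups of index $2$, then $2X\subseteq X$, and $\du(2X_T\setminus X)\to0$ as $T\to\infty$.
\end{enumerate}
In particular, $\dl(X)\ge\delta/2$ in all cases.
\end{theorem}
\begin{proof}
Let $h\ge2$ and $\eps>0$. Choose $\eta$ by Corollary~\ref{cor:rigid}, then take $T$ large, and then $x$ large. By Lemmas~\ref{lem:regular} and~\ref{lem:remove}, all but $2\eps x$ of the integers $n\le x$ in $X_T$ are $T$-regular and have distinct rigid prime factors $p_1,\dots,p_h>T$ with every $n/p_i$ in $X$.

For such an $n$, choose normal subgroups $M_i$ of index $n/p_i$. For $i\ne j$, Lemma~\ref{lem:peel}(3) applied to $M_j$ shows that $p_i$ is supported by a subgroup $K_{ij}\ge M_j$. By Lemma~\ref{lem:glue} applied to $M_i$, we have $n\in X$ if $M_i\le K_{ij}$, and $2n\in X$ otherwise.

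If $n$ is odd, then $K_{ij}=G$, so $n\in X$. Letting $\eps\to0$ and $T\to\infty$, we obtain the lower bound in (1) from~\eqref{eq:model}. The upper bound follows as in Theorem~\ref{theo:log}.

If $G$ has exactly $s$ subgroups of index $2$, take $h>2^s$. Then there are $i\ne j$ such that $M_i$ and $M_j$ lie in the same subgroups of index $2$. Hence $M_i\le K_{ij}$ and $n\in X$, which proves (2).

If $G$ has infinitely many subgroups of index $2$, then each normal subgroup of finite index fails to lie in one of them. So $2X\subseteq X$, and therefore $2n\in X$ for every $n$ as above. This proves (3). The last claim follows since $\dn(2X_T)\to\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (1) and the first case of part (2) are contained in Theorems~\ref{theo:log} and~\ref{theo:natural}.

Suppose that $\dn(\OQ(G))=\alpha>0$, and let $h\in\NN$. We apply Lemma~\ref{lem:regular}, Corollary~\ref{cor:rigid} and Lemma~\ref{lem:peel}(3). There is $\eta>0$ such that, for all sufficiently large $x$, at least $\alpha x/2$ integers up to $x$ have at least $h$ prime factors in $\cC(G)\cap(x^\eta,x]$. Hence
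\begin{equation}\label{eq:many}
\sum_{p\in\cC(G),\ x^\eta<p\le x}\frac1p\ge\frac{h\alpha}2.
\end{equation}
Summing over the scales $x,x^\eta,x^{\eta^2},\dots$ shows that $\cC(G)$ is large. If $\delta>0$, then $\dl(X)>0$, and the same argument shows that $\cP(G)$ is large. This proves (3).

By~\eqref{eq:many} and the sieve bound, all but $O(xe^{-h\alpha/2})+o(x)$ integers $n\le x$ are divisible exactly once by some $p\in\cC(G)$ with $p>x^\eta$. If $n/p\in X$, then $n\in X$ by Lemma~\ref{lem:glue}. So Lemma~\ref{lem:remove} gives
$$\du(X_T\setminus X)\ll e^{-h\alpha/2}+\rho(T)/\eta.$$
Letting $T$ and then $h$ tend to infinity gives $\dl(X)\ge\delta$. This completes (2).

For (4), let $n\in\NN$, with $n$ even in the second case. In the first case $E$ holds almost surely. In the second, by Theorem~\ref{theo:natural}(1), it holds almost surely when $\omega$ is even. Take $T\ge\max(n,2)$ and condition on the event $\omega_{\le T}=n$, which has positive probability. The conditioned variable is distributed as $n\omega/\omega_{\le T}$. This divides $n\omega$, which in turn is distributed as $\omega$ conditioned on $n\mid\omega$. So the conditional probability of not being $T$-regular is $O(nT^{-1/2})$. For large $T$, there is therefore a $T$-regular value of $\omega$ that satisfies $E$ and has $\omega_{\le T}=n$. Lemma~\ref{lem:peel}(1) gives $n\in X$.
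\end{proof}

For Theorem~\ref{B}, we must exclude equality in the bound $\dl(X)\ge\delta/2$. The idea is that orders missing at one scale produce extra orders at much later scales.

\begin{theorem}\label{theo:strict}
If $\delta>0$, then $\dl(X)>\delta/2$.
\end{theorem}
\begin{proof}
Suppose not, and choose $x_1<x_2<\cdots$ tending to infinity with $(\#_{x_j}X)/x_j\to\delta/2$. We are then in case (3) of Theorem~\ref{theo:natural}. So $2X\subseteq X$, and
\begin{equation}\label{eq:gamma}
\gamma(T):=\limsup_{j\to\infty}\frac{\#_{x_j}(X\setminus2X_T)}{x_j}\to0\qquad\text{as }T\to\infty.
\end{equation}

\emph{Step 1.} Call two distinct primes \emph{linked} if they are supported by the same subgroup. Choose $h$ and $T_0$ so that, with probability at least $\delta/2$, the event $E$ holds, $\omega$ is $T_0$-regular, and $\omega_{\le2}\le h$. Choose $\eta$ by Corollary~\ref{cor:rigid}(2) with $\eps=\delta/(4h+4)$. Put $J(x)=(x^\eta,x^{1/2}]$, and let $L(x,x')$ be the sum of $1/(pq)$ over linked pairs with $p\in J(x)$ and $q\in J(x')$.

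Take any $h+1$ sufficiently large scales whose intervals $J$ are disjoint, and let $y$ be the largest scale. With probability at least $\delta/4$, the three conditions above hold and $\omega$ has a rigid prime factor in each interval. Then $G$ has a quotient of order $\omega_{\le y}$, and this quotient has at most $h$ subgroups of index at most $2$. By Lemma~\ref{lem:peel}(3), two of the $h+1$ rigid primes are linked. As $\Pr(pq\mid\omega)=1/(pq)$, two of the scales satisfy
$$L(x,x')\ge c:=\frac{\delta}{4(h+1)^2}.$$
It follows that there are arbitrarily large $i$ such that $L(x_i,x_j)\ge c$ for infinitely many $j$. Otherwise we could choose $h+1$ scales, one after another, containing no such pair.

\emph{Step 2.} Fix $T$ large in terms of $\delta$, $\eta$ and $c$. Membership of $Y=X_T\setminus2X_T$ depends only on $n_{\le T}$, and $\dn(Y)\ge\dn(X_T)/2\ge\delta/3$. Next fix a sufficiently large $x=x_i$ as in Step~1. Let $x'=x_j$ satisfy $L(x,x')\ge c$ and be large in terms of $x$.

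Consider the quadruples $(p,q,m,t)$ in which $p\in J(x)$ and $q\in J(x')$ are linked, and
$$m\in Y,\qquad m\le x/p,\qquad t\le x'/(2xq),\qquad t_{\le x}=1.$$
Each linked pair gives at least $\frac{\delta x}{4p}\cdot\frac{V_xx'}{3xq}$ quadruples, so there are at least $c\delta V_xx'/12$ in all. Put $n=mptq$. Then $2n\le x'$ and $n_{\le x}=mp$, and each $n$ arises from at most $\eta^{-2}$ quadruples. We discard quadruples of three kinds.
\begin{itemize}
\item Those for which $n$ is not $x^\eta$-regular. There are $O(\eta^{-2}x^{-\eta/2}x')$ of these.
\item Those with $mp\in X$. Here $mp\in X\setminus2X_T$, so $mp$ takes at most $(\gamma(T)+1/T)x$ values, while $tq$ takes at most $V_xx'/x$ values. There are at most $\eta^{-2}(\gamma(T)+1/T)V_xx'$ of these.
\item Those with $mt\notin X$. Here $mt\in X_T\setminus X$, and $mt$ determines $m$ and $t$. The number of choices for $(p,q)$ is
$$\ll\frac x{m\eta\log x}\cdot\frac{x'}{xt\eta\log x'}.$$
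By~\eqref{eq:harm}, there are $O(\eta^{-2}\rho(T)V_xx')$ of these.
\end{itemize}
By the choice of $T$ and $x$, at least $c\delta V_xx'/24$ quadruples remain.

For each of them, $mt\in X$, and regularity shows that neither $p$ nor $q$ divides $mt$. Lemma~\ref{lem:glue} and $2X\subseteq X$ give $2n\in X$. On the other hand $n_{\le x}\notin X$, so Lemma~\ref{lem:peel}(1) shows that $n\notin X_{T'}$ for every $T'\ge x$. Since $x'$ can be arbitrarily large, we get $\gamma(T')\ge\eta^2c\delta V_x/24$ for all $T'\ge x$. This contradicts~\eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that $\alpha=\dl(X)<\du(X)=\beta$. Then $\alpha>\beta/2$ by Theorem~\ref{theo:strict}. By Theorem~\ref{A}(2) we have $\dn(\OQ(G))=0$, so $\beta\le1/2$. If $\beta=1/2$, then Theorem~\ref{A}(4) gives $\alpha=1/2$, a contradiction. So the conditions are necessary.

For a set $\cR$ of primes, the quotient orders of $\ZZ[1/p:p\in\cR]$ are the integers with no prime factor in $\cR$. They have density $\prod_{p\in\cR}(1-1/p)$, which takes every value in $[0,1]$. This deals with $\alpha=\beta$.

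Now let $\beta/2<\alpha<\beta<1/2$. Choose $s$ with $2\beta<s<\min(4\alpha,1)$, and put $a=4\alpha-s$ and $b=4\beta-s$, so that $0<a<b<s$. For a set $\cR$ of odd primes, let $S(\cR)$ be the set of odd integers with no prime factor in $\cR$. Choose $\cR\subseteq\cR'$ with $\dn(S(\cR))=s/2$ and $\dn(S(\cR'))=a/2$. Let $Z$ consist of the members of $S(\cR)$ whose prime factors are all congruent to one another modulo $4$. Then $\dn(Z)=0$.

We use Besicovitch's construction~\cite{Bes}. By a theorem of Erd\H{o}s~\cite{Erdos}, the density of the integers with a divisor in $(y,2y]$ tends to $0$ as $y\to\infty$. So the same is true of $(y,2^jy]$ for fixed $j$. Let $B$ be the set of integers with no divisor in $\bigcup_{j\ge1}(y_j,2^jy_j]$. If the $y_j$ are large enough and increase fast enough, then $\dl(B)=0$ and $\du(B)>1-(s-b)/2$.

For a set $\cQ$ of odd primes, put
$$Y(\cQ)=Z\cup S(\cR')\cup\big(B\cap S(\cR\cup\cQ)\big),\qquad f(\cQ)=2\,\du(Y(\cQ)).$$
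The set $Y(\cQ)$ is closed under taking divisors and has lower density $a/2$. We have $f(\emptyset)>b$ and $f(\cQ)\le a+\prod_{p\in\cQ}(1-1/p)$. Enlarging $\cQ$ lowers $f$ by at most the reciprocal sum of the new primes.

Go through the odd primes in order, adding each to $\cQ$ if this keeps $f\ge b$. The resulting set has $\prod_{p\in\cQ}(1-1/p)\ge b-a$. So its reciprocal sum converges, and hence $f(\cQ)\ge b$. Infinitely many primes $p$ are rejected, and each gives $f(\cQ)<b+1/p$. Thus $Y=Y(\cQ)$ has upper density $b/2$.

Let $G$ be the restricted direct product of countably infinitely many copies of $\D_{2m}$ for each $m\in Y$, where $\D_2=\C_2$. We claim that
$$\FQ(G)=\{1\}\cup2Y\cup\{2^jm:j\ge2,\ m\in S(\cR)\}.$$
All these orders occur, since every member of $S(\cR)$ is a product of two members of $Z$. Conversely, no prime in $\cR$ divides a quotient order. As $G$ is generated by involutions, it has no nontrivial quotient of odd order. In a quotient of order $2$ modulo $4$, commuting involutions are equal. So if a direct factor has nonabelian image there, then all the other factors have trivial image. Such a quotient is therefore $\D_{2m}$ for some $m\in Y$, which proves the claim. Hence $\FQ(G)$ has lower density $(a+s)/4=\alpha$ and upper density $(b+s)/4=\beta$.
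\end{proof}

\begin{remark}
It is asserted after~\cite[Theorem~3.1]{CVY} that every set of odd integers closed under taking divisors has the form $\OQ(G)$. This needs a further hypothesis. The set $\OQ(G)$ is closed under coprime products, and Theorem~\ref{A}(1) rules out sets such as $Y$ above, even up to density $0$.
\end{remark}

\begin{remark}
Whether the density is $0$ depends only on $G/G''$. Indeed, given $\eps>0$, there are $T$ and $h$ such that, for large $x$, all but $\eps x$ integers $n\le x$ are $T$-regular with $n_{\le T}\le h$. If a quotient $Q$ has such an order $n$, then $|Q''|$ divides $n_{\le T}$, by Lemma~\ref{lem:peel}(2). Hence $\#_x\FQ(G)\le\eps x+h\,\#_x\FQ(G/G'')$.
\end{remark}

\section{Main results at a single scale}\label{sec:scale}

We first construct the extremal groups.

\begin{lemma}\label{lem:extremal}
Let $3\le y_1\le y_2\le x$. There is a finite $2$-generator metabelian group $G$ with $\cC(G)\subseteq[3,y_1]$ and $\cP(G)\subseteq[3,y_2]$ that has the following property. Let $n\le x$ and $b=n_{\le y_1}$, and suppose that $n/b$ is square-free. If for every $p\mid n/b$ either $\gcd(p-1,b)\ge3$, or $b$ is even and $p\le y_2$, then $n\in\FQ(G)$.
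\end{lemma}
\begin{proof}
Let $N$ be the least common multiple of the $y_1$-smooth integers up to $x$. Consider the pairs $(p,h)$ with $y_1<p\le x$ and $h\mid\gcd(N,p-1)$, where either $h\ge3$, or $h=2$ and $p\le y_2$. For each pair, let $U_{p,h}$ be a copy of $\C_p$ on which $\C_N$ acts through a character of order $h$. Put $G=(\prod U_{p,h})\rtimes\C_N$.

The modules $U_{p,h}$ are simple and pairwise non-isomorphic. So their product is a cyclic module, and $G$ is $2$-generated. They are the only chief factors of order greater than $y_1$, which gives the claims about $\cC(G)$ and $\cP(G)$. Finally, $G$ has the quotient $(\prod_{p\mid n/b}U_{p,\gcd(p-1,b)})\rtimes\C_b$, of order $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(1)]
Suppose that $u>1$, and fix $u'$ with $1\le u'<u$. At most $x^{1+1/u-1/u'}=o(x)$ integers up to $x$ have a prime factor in $\cP(G)$ greater than $x^{1/u'}$. Also, only $o(x)$ fail to be $x^{1/u'}$-regular. By Lemma~\ref{lem:peel}(3), no other member of $\FQ(G)\cap[1,x]$ has a rigid prime factor greater than $x^{1/u'}$.

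By Lemma~\ref{lem:dist} with $s=1$, there are therefore at most $(\Phi_0(u')+o(1))x$ even quotient orders up to $x$, uniformly in $G$. Letting $u'\to u$ gives the bound $(\Phi_0(u)+o(1))x$, which is trivially true for $u=1$. The same argument with $\cC(G)$ bounds the number of odd orders by $(\Phi_1(v)+o(1))x$.

For the lower bound, take the group of Lemma~\ref{lem:extremal} with $y_1=x^{1/v}$ and $y_2=x^{1/u}$. Apply~\eqref{eq:tail} with $v$ in place of $u$ and with $z=y_1$. For all but $o(x)$ integers $n\le x$, we find that $n/b$ is square-free and that $\gcd(p-1,n)=\gcd(p-1,b)$ for every $p\mid n/b$. Such an $n$ lies in $\FQ(G)$ if it is even with no rigid prime factor greater than $y_2$, or odd with no rigid prime factor greater than $y_1$. Lemma~\ref{lem:dist} gives the required count.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(2)]
We prove the two estimates together. For the first, put $X=\FQ(G)$, $\cQ=\cP(G)$, $a=4$ and $\mu=\lambda/2$. For the second, put $X=\OQ(G)$, $\cQ=\cC(G)$, $a=1$ and $\mu=\lambda$. By Mertens' theorem $\mu\gg1/\log\log u$, so any fixed power of $\log u$ is $u^{o(\mu)}$.

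\emph{Upper bound.} Fix $0<\eps<1$, and put $U=(\log u)^2$ and $T=y^U$. Let $k(n)$ be $a$ times the product of the primes in $\cC(G)$ that divide $n$.

If $f$ is multiplicative and $1\le f(p)\le f(p^2)\le\cdots$ for all $p$, then $f(n)=\sum_{j\mid n}g(j)$ with $g\ge0$. Hence
\begin{equation}\label{eq:mean}
\sum_{n\le x}f(n)\le x\,\EE[f(\omega_{\le x})].
\end{equation}

Discard the $n\le x$ that are not $T$-regular, those with a prime factor in $\cQ$ greater than $T$, and those with $n_{\le T}>T^U$. By Lemma~\ref{lem:regular}, \eqref{eq:rankin} and~\eqref{eq:mean}, their number is
$$\ll x(T^{-1/2}+y/T+e^{-U})\ll x/u.$$

Discard also the $n$ with $\kappa(k(n))<(1-\eps)\mu$. If $y\le\log u$ there are none, because $k(n)$ has fewer than $\pi(y)$ odd prime factors. Otherwise put $z=\log u$. Such an $n$ then has
$$S(n):=\sum_{q\mid n,\ q>z}\frac1{q-1}>\eps.$$
By~\eqref{eq:mean}, the mean of $e^{zS(n)}$ is at most $\prod_{q>z}(1+O(z/q^2))\ll1$. So there are $O(xu^{-\eps})$ such integers. This is $O(xu^{-\mu})$ for large $u$, since $\mu\ll1/\log\log u$ in this case.

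Let $n$ be a remaining member of $X$, and write $n=bm$ with $b=n_{\le T}$. Then $k:=k(n)=k(b)\le4T^U$. For $p\mid m$, Lemma~\ref{lem:peel}(2) gives a quotient $\C_p\rtimes H$, and $|H|\ge3$ because $p\notin\cQ$. The group $H$ is a cyclic quotient of $G$, so its odd prime divisors lie in $\cC(G)$. Its order divides $\gcd(p-1,n)$, and so is odd when $a=1$. It follows that $\gcd(p-1,k)>2$.

Thus $m\le x/b$ has no prime factor up to $T$, and none with $\gcd(p-1,k)\le2$. For large $u$ we have $k^3\le T^{4U}\le\sqrt x\le x/b$. We apply the sieve bound, and Lemma~\ref{lem:BV} with $s=T^{4U}$ and $t=\sqrt x$. For given $b$, the number of choices for $m$ is
$$\ll\frac x{b\log T}\Big(\frac u{8U^2}\Big)^{-(1-\eps)\mu}.$$
The sum of $1/b$ over $T$-smooth $b$ is $O(\log T)$. As $\eps$ is arbitrary, $\#_xX\le xu^{-(1+o(1))\mu}$.

\emph{Lower bound.} Take the group of Lemma~\ref{lem:extremal} with $y_1=y_2=y$. Let $k$ be $a$ times the product of the odd primes up to $\min(y,\log u/(\log\log u)^2)$. For large $u$ we have $3\mid k$ and $k\le x^{1/4}$. Moreover $k=u^{o(\mu)}$, and $\kappa(k)=(1+o(1))\mu$ by Mertens' theorem.

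Call an odd prime $p$ \emph{allowed} if $p\le y$ or $\gcd(p-1,k)>2$. By Lemma~\ref{lem:extremal}, $km\in X$ whenever $m\le x/k$ is a product of distinct allowed primes. By Lemma~\ref{lem:BV} with $s=\max(y,k^3)$, the primes up to $x$ that are not allowed have reciprocal sum at most $\kappa(k)\log u+O(\log\log u)$.

Give weight $1/m'$ to each product $m'$ of distinct allowed primes up to $x^{1/10}$. The total weight is at least $u^{-(1+o(1))\mu}\log x$. The weighted mean of $\log m'$ is at most
$$\sum_{p\le x^{1/10}}\frac{\log p}{p+1}\le\frac18\log x.$$
So at least half of the weight is carried by the $m'\le x^{1/4}$. For each of these there are $\gg x/(km'\log x)$ primes $p\equiv1\pmod3$ with $x^{1/4}<p\le x/(km')$. The resulting integers $km'p$ are distinct and lie in $X$. Hence $\#_xX\ge xu^{-(1+o(1))\mu}$.
\end{proof}

For finitely presented groups, it follows that the densities of~\cite{CVY} are already visible at a scale polylogarithmic in the length of the relators.

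\begin{corollary}
For every $\eps>0$ there is $c$ with the following property. If $G$ has a presentation with $r\ge1$ generators and relators of length at most $L$, where $L\ge2$, then
$$\big|\#_x\FQ(G)-\dn(\FQ(G))\,x\big|\le\eps x\qquad\text{for all }x\ge(2^r\log_2L)^c.$$
\end{corollary}
\begin{proof}
There are at most $2^r$ homomorphisms $\psi\colon G\to\{\pm1\}$. The $1$-cocycles twisted by $\psi$ are the solutions of an integer linear system in $r$ unknowns, whose rows have $\ell^1$-norm at most $L$. Put $r_\psi=r$ if $\psi$ is trivial, and $r_\psi=r-1$ otherwise.

A quotient $\C_p$ (for trivial $\psi$), or a quotient $\D_{2p}$ inducing $\psi$, forces the rank modulo $p$ to be less than $r_\psi$. If the rational rank is less than $r_\psi$, then $G$ acts on $\mathbb Q$ with linear part $\psi$ and no fixed point. The image is then infinite cyclic or infinite dihedral, respectively. Otherwise all these primes divide a nonzero minor of absolute value at most $L^r$.

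So $|\cC(G)|\le r\log_2L$ if $G$ has no infinite cyclic quotient, and $|\cP(G)|\le2^rr\log_2L$ if it has no infinite dihedral quotient either. Both bounds are at most $x^{2/c}$. Choose $v$ with $\Phi_0(v)+\Phi_1(v)<\eps/2$, and then take $c\ge2v$ large. As $x\ge2^c$, Theorem~\ref{C}(1) with $u=1$ or $u=v$ gives the required upper bounds. The lower bounds hold because $\FQ(G)$ contains $\NN$ or $2\NN$ when the density is $1$ or $1/2$.
\end{proof}

\begin{remark}
With $y$ fixed, Theorem~\ref{C}(2) gives $\#_x\FQ(G)\ll_G x/(\log x)^k$ for some $k>0$ whenever $\cP(G)$ is finite. This extends the type of bound that Young~\cite{Young} obtained for triangle groups. The theorem is sharp over the whole class of groups considered, but an individual group may have far fewer quotient orders, as the results of Larsen~\cite{Larsen} show.
\end{remark}

Theorem~\ref{C}(2) determines its two maxima only up to a factor $u^{o(\lambda)}$, which leaves the following.

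\begin{question}
Is there an asymptotic formula for these maxima that holds uniformly for $3\le y\le x$?
\end{question}

\end{document}
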